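\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\def\Bs{{\cal B}}
\def\Hs{{\cal H}}
\def\Os{{\cal O}}
\def\Ps{{\cal P}}
\def\Rs{{\cal R}}
\def\Ws{{\cal W}}
\def\Zs{{\cal Z}}
\def\Af{{\mathfrak A}}
\def\Lf{{\mathfrak L}}
\def\Zf{{\mathfrak Z}}
\def\Pid{{\Ps_+^{\uparrow}}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\def\dint{\int_S^\oplus}

\begin{document}
\title{Geometric Modular Action and the Decomposition of the Vacuum State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a simpler proof of the theorem of Buchholz and
Summers that a net of wedge algebras with geometric modular action
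decomposes into irreducible Poincar\'e covariant nets, each with a
unique vacuum and again with geometric modular action. The sectors are
the GNS representations of a continuous family of invariant states, so
isotony, covariance and continuity hold in every sector by
construction. The rest follows from the density of three subspaces,
which passes to almost all sectors by a single inequality. The spectrum
condition is not assumed.
\end{abstract}

\section{Introduction}

A quantum field theory with several vacua should be a mixture of
theories with one vacuum each. For theories with positive energy,
results of this kind go back to Borchers, to Reeh and Schlieder and to
Araki \cite{Bor,ReSch,Ar1}, and the central decomposition of covariant
nets was carried out by Driessler and Summers \cite{DS}. Buchholz and
Summers \cite{BS} replaced the spectrum condition by the condition of
geometric modular action (CGMA) of \cite{BDFS}. Their main result
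\cite[Thms.\ 3.4 and 4.4]{BS} states that the net, the representation
of the Poincar\'e group and the modular objects decompose together into
irreducible sectors, and that the CGMA survives in these sectors.

The difficulty is that isotony, covariance and the CGMA each consist of
uncountably many relations, while a direct integral determines its
components only up to null sets. In \cite{BS} the group representation
is disintegrated by appeal to \cite{DS}, the algebras by the reduction
theory of \cite{Dix}, and the modular objects by Jurzak's theory
\cite{Ju}. The relations are imposed on a rational subgroup and a
suitable countable family of wedges, and the sector nets are then
rebuilt by taking limits. The closest later work known to us is that of
Morinelli and Neeb \cite[Sect.\ 5.4]{MN}, who treat general Lie groups
under a Bisognano--Wichmann hypothesis and also proceed by
disintegrating the given operators.

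Here we decompose the state instead. On a suitable separable
$C^*$-algebra the vacuum is an average of Poincar\'e invariant states,
and their GNS representations carry covariant nets, with no exceptional
set to be discussed. We then show that a dense subspace remains dense
in almost every sector. Applied three times, this gives the cyclicity
of the vacuum, its uniqueness, and the identification of the modular
conjugations. The latter yields wedge duality in the sectors, which
takes the place of the reduction theory of von Neumann algebras. The
three disintegration results above and the rational approximation are
thus not needed.

The tools are classical. Decomposing a state on a separable
$C^*$-algebra and integrating the GNS representations is the method of
Ruelle and Effros, cf.\ \cite{Ru} and \cite[Ch.\ 4]{BrRo}. Continuous
fields of states appear in \cite{Bl}, and a reduction of standard forms
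by means of a center-valued expectation in \cite{FZ}. The recognition
of a modular conjugation by a positivity property is an idea of Araki
\cite{Ar2}. What we contribute is the way these are combined, in
particular the reduction to three density statements.

Section 2 contains the assumptions and the description of the invariant
vectors; its statements are those of \cite{BS} and are proved again
here. The decomposition theorem is proved in Section 3, and the modular
operators and natural cones are treated in Section 4. Degenerate
sectors are discussed in the Appendix.

\section{Modular conjugations and the center}

Let $\Ws$ be the set of Poincar\'e transforms of the open wedge
$W_0=\{x\in\RR^4 \mid x_1>|x_0|\}$. We write $W'$ for the causal
complement of $W$ and $\lambda_W$ for the reflection through its edge.
These reflections generate the proper Poincar\'e group $\Ps_+$, whose
identity component $\Pid$ is transitive on $\Ws$.

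We consider von Neumann algebras $\Rs(W)$, $W\in\Ws$, on a separable
Hilbert space $\Hs$ and a unit vector $\Omega$, subject to the standing
assumptions of \cite{BS}. The first three express the CGMA.
\begin{enumerate}
\item[(a)] The map $W\mapsto\Rs(W)$ is isotonous and injective.
\item[(b)] $\Omega$ is cyclic and separating for each $\Rs(W)$. The
modular objects are denoted by $J_W$ and $\Delta_W$.
\item[(c)] $J_{W_1}\Rs(W_2)J_{W_1}=\Rs(\lambda_{W_1}W_2)$ for all
$W_1,W_2\in\Ws$.
\end{enumerate}
In addition, the net is locally generated. We need only that each
$\Rs(W)$ is generated by the algebras
$\Rs(\Os)=\bigcap_{W_1\supset\Os}\Rs(W_1)$ with $\Os\subset W$ compact.
Finally, the net is nondegenerate: it has no nonzero subrepresentation
with abelian wedge algebras. This last assumption is used only to prove
the injectivity in (a) for the sectors.

Under these assumptions there is a strongly continuous representation
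$U$ of $\Ps_+$, unitary on $\Pid$ and antiunitary on the other
component, with $U(\lambda_W)=J_W$ \cite{BDFS,BS2}. It is one of the
objects to be decomposed, and we take it as given, just as \cite{BS}
does. Put $\alpha_\lambda(A)=U(\lambda)AU(\lambda)^{-1}$. As the
reflections generate the group, $U(\lambda)\Omega=\Omega$ and
$\alpha_\lambda(\Rs(W))=\Rs(\lambda W)$. An internal symmetry, that is,
a unitary fixing $\Omega$ and normalizing each $\Rs(W)$, commutes with
each Tomita operator $J_W\Delta_W^{1/2}$, hence with each $J_W$, hence
with $U$.

Tomita's theorem and (c) give wedge duality, $\Rs(W)'=\Rs(W')$. Let
$\Rs=\bigvee_W\Rs(W)$ and $\Zs=\Rs'$, and let $E_0$ be the projection
onto the translation invariant vectors.

\begin{lemma}\label{center}
$\Zs$ lies in the center of every $\Rs(W)$. For $Z\in\Zs$ one has
$\alpha_\lambda(Z)=Z$ if $\lambda\in\Pid$, and $\alpha_\lambda(Z)=Z^*$
otherwise.
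\end{lemma}

\begin{proof}
We have $\Zs\subset\Rs(W)'\cap\Rs(W')'=\Rs(W)'\cap\Rs(W)$. A modular
conjugation maps each central element to its adjoint
\cite[Lemma 3]{Ar2}, and the $J_W$ generate $U(\Ps_+)$.
\end{proof}

\begin{prop}\label{vacuum}
$E_0\Hs=\overline{\Zs\Omega}$. In particular, translation invariant
vectors are invariant under $U(\Pid)$.
\end{prop}

\begin{proof}
The lemma gives $\Zs\Omega\subset E_0\Hs$. Conversely, let
$A\in\Rs(W_0)$, fix a closed ball $K\subset W_0$, and put
$A_n=|K|^{-1}\int_K\alpha_{nx}(A)\,dx$. By the spectral theorem for the
translations and the Riemann--Lebesgue lemma,
$A_n\Omega\to E_0A\Omega$. If $\Os$ is compact and $n$ is large, then
$\Os\subset nx-W_0=(W_0+nx)'$ for all $x\in K$, so $A_n$ commutes with
$\Rs(\Os)$. Any weak limit point $Z$ of the bounded sequence $A_n$
therefore lies in $\Zs$, and $Z\Omega=E_0A\Omega$. Since
$\Rs(W_0)\Omega$ is dense, the claim follows.
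\end{proof}

Thus $\Omega$ is cyclic and separating for the abelian algebra $\Zs$ on
$E_0\Hs$, so that $\Zs$ acts there faithfully and as a maximal abelian
algebra. For $A\in\Rs$ the compression $E_0AE_0$ commutes with $\Zs$.
Hence the equation
\begin{equation}\label{eps}
E_0AE_0=\eps(A)E_0
\end{equation}
defines a normal, positive, unital and $\Zs$-linear map
$\eps:\Rs\to\Zs$. Since $U$ commutes with $E_0$, we have
$\eps\circ\alpha_\lambda=\alpha_\lambda\circ\eps$. By Lemma
\ref{center}, then,
\begin{equation}\label{inv}
\eps(\alpha_\lambda(A))=\eps(A),\qquad A=A^*\in\Rs,\ \lambda\in\Ps_+ .
\end{equation}

\section{Invariant states and their sectors}

We first choose the algebra on which the state is to be decomposed.
Call $A\in\Rs$ \emph{regular} if $\lambda\mapsto\alpha_\lambda(A)$ is
norm continuous. The regular elements form an $\alpha$-invariant
$C^*$-algebra containing $\Zs$.

\begin{lemma}\label{algebra}
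There is a separable, unital, $\alpha$-invariant $C^*$-algebra $\Af$ of
regular elements such that $\Af(W)=\Af\cap\Rs(W)$ is weakly dense in
$\Rs(W)$ for all $W$, and $\Zf=\eps(\Af)$ is a $C^*$-subalgebra of
$\Af$ which is weakly dense in $\Zs$.
\end{lemma}

\begin{proof}
Let $A\in\Rs(\Os)$ with $\Os\subset W_0$ compact. If $f\in C_c(\Pid)$
is supported close to the identity, then
$\int f(\lambda)\alpha_\lambda(A)\,d\lambda$ is regular and lies in
$\Rs(W_0)$, and such elements approximate $A$ weakly. As $\Hs$ is
separable, $\Rs(W_0)$ is therefore generated by a sequence of regular
elements. Their orbits are norm separable, so they generate a separable
unital $C^*$-algebra $\Af_0$. Let $\Zf$ be the $C^*$-algebra generated
by $\eps(\Af_0)$, and let $\Af$ be the closed span of $\Zf\Af_0$. Then
$\eps(\Af)=\Zf$ by $\Zs$-linearity, and $\Zf$ is weakly dense in $\Zs$
because $\eps$ is normal.
\end{proof}

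Write $\Zf=C(S)$, where $S$ is compact and metrizable, and let $\nu$ be
the probability measure on $S$ given by $\Omega$. For $\zeta\in S$
define a state on $\Af$ by $\omega_\zeta(A)=\eps(A)(\zeta)$. It depends
continuously on $\zeta$, and
\begin{equation}\label{mean}
\langle\Omega,A\Omega\rangle=\int_S\omega_\zeta(A)\,d\nu(\zeta).
\end{equation}
Let $(\Hs_\zeta,\pi_\zeta,\Omega_\zeta)$ be its GNS representation, and
abbreviate $[A]_\zeta=\pi_\zeta(A)\Omega_\zeta$. The sectors are
defined by
\begin{equation}\label{sector}
\Rs_\zeta(W)=\pi_\zeta(\Af(W))'',\qquad
U_\zeta(\lambda)[A]_\zeta=[\alpha_\lambda(A)]_\zeta .
\end{equation}
By (\ref{inv}), $U_\zeta(\lambda)$ is well defined and isometric, and
it is linear or antilinear as $\alpha_\lambda$ is. So $U_\zeta$ is an
(anti)unitary representation of $\Ps_+$ fixing $\Omega_\zeta$. It is
strongly continuous because the elements of $\Af$ are regular. The
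algebras $\Af(W)$ are isotonous and local and satisfy
$\alpha_\lambda(\Af(W))=\Af(\lambda W)$. Hence the net $\Rs_\zeta(W)$
is isotonous, local and covariant under $U_\zeta$. All this holds for
\emph{every} $\zeta$.

The sections $\zeta\mapsto[A]_\zeta$ have continuous inner products,
and a norm dense sequence in $\Af$ gives a dense sequence in every
$\Hs_\zeta$. They thus make $\Hs_\zeta$ a measurable field, for which
the fields (\ref{sector}) are measurable. By (\ref{mean}), the map
$A\Omega\mapsto([A]_\zeta)_{\zeta\in S}$ extends to an isometry from
$\Hs$ into $\dint\Hs_\zeta\,d\nu$. Its range is invariant under
multiplication by $C(S)$, since $\pi_\zeta(Z)=Z(\zeta)1$ for $Z\in\Zf$.
A vector orthogonal to the range is therefore orthogonal to each
section $[A]$ almost everywhere, and so vanishes. We use this unitary
to identify the two spaces. Evaluating on the vectors $B\Omega$,
$B\in\Af$, one finds
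\begin{equation}\label{ident}
A=\dint\pi_\zeta(A)\,d\nu\quad(A\in\Af),\qquad
U(\lambda)=\dint U_\zeta(\lambda)\,d\nu ,
\end{equation}
and $\Zs=\Zf''$ is the algebra of diagonal operators.

The next lemma supplies the exceptional set of the decomposition.

\begin{lemma}\label{dense}
If $\Lf\subset\Af$ and $\Lf\Omega$ is dense in $\Hs$, then
$[\Lf]_\zeta$ is dense in $\Hs_\zeta$ for almost all $\zeta$.
\end{lemma}

\begin{proof}
For $A\in\Af$, the function
$d_A(\zeta)=\inf_{B\in\Lf}\|[A-B]_\zeta\|^2$ is an infimum of
continuous functions, hence Borel. By (\ref{mean}),
$$\int_S d_A\,d\nu\ \le\ \inf_{B\in\Lf}\|(A-B)\Omega\|^2=0 .$$
So $d_A=0$ almost everywhere. Now let $A$ run through a norm dense
sequence.
\end{proof}

Put $J=J_{W_0}$ and $\Delta=\Delta_{W_0}$. We apply the lemma to the
subspaces
\begin{align*}
\Lf_1&=\Af(W_0),\\
\Lf_2&=\{A+JA^*J\mid A\in\Af(W_0)\},\\
\Lf_3&=\Zf+\mathrm{span}\{\alpha_x(A)-A\mid A\in\Af,\ x\in\RR^4\}.
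\end{align*}
Recall that a weakly dense $*$-subalgebra is strong-$*$ dense, so that
it produces from a cyclic and separating vector a core for the Tomita
operator. Hence $\Lf_1\Omega$ is dense, and so is
$\Lf_2\Omega=(1+\Delta^{1/2})\Lf_1\Omega$. A vector orthogonal to
$\Lf_3\Omega$ is translation invariant and orthogonal to $\Zf\Omega$,
so it vanishes by Proposition \ref{vacuum}. There is consequently a
Borel set $S_0$ of full measure on which all three spaces
$[\Lf_i]_\zeta$ are dense.

\begin{prop}\label{modular}
Let $\zeta\in S_0$ and $W\in\Ws$. Then $\Omega_\zeta$ is cyclic and
separating for $\Rs_\zeta(W)$, with modular conjugation
$U_\zeta(\lambda_W)$. In particular, the sector satisfies (b), (c) and
wedge duality.
\end{prop}

\begin{proof}
By covariance it suffices to treat $W=W_0$. The density of
$[\Lf_1]_\zeta$ says that $\Omega_\zeta$ is cyclic for
$\Rs_\zeta(W_0)$. By covariance it is cyclic for $\Rs_\zeta(W_0')$, and
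by locality it is then separating for $\Rs_\zeta(W_0)$. We may
therefore define a linear operator $T$ on $[\Lf_1]_\zeta$ by
$$T[A]_\zeta=U_\zeta(\lambda_{W_0})[A^*]_\zeta=[JA^*J]_\zeta .$$
For $A\in\Af(W_0)$ and $Z\in\Zs$, Lemma \ref{center} gives
$AZ\in\Rs(W_0)$ and
$$\langle Z\Omega,A^*JA^*J\,Z\Omega\rangle
=\langle AZ\Omega,J(AZ)^*\Omega\rangle
=\langle AZ\Omega,\Delta^{1/2}AZ\Omega\rangle\ge0 .$$
By Proposition \ref{vacuum} and (\ref{eps}), this means
$\eps(A^*JA^*J)\ge0$. Evaluating at $\zeta$, we see that $T$ is
positive. The range of $1+T$ is the dense space $[\Lf_2]_\zeta$, so the
symmetric operator $1+\overline T$ is surjective, and $\overline T$ is
self-adjoint. Since $[\Lf_1]_\zeta$ is a core for the Tomita operator
of $(\Rs_\zeta(W_0),\Omega_\zeta)$, that operator equals
$U_\zeta(\lambda_{W_0})\overline T$. This is its polar decomposition,
which proves the first assertion. Condition (c) now follows from
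covariance, and duality from Tomita's theorem.
\end{proof}

We come to the decomposition theorem \cite[Thm.\ 3.4]{BS}. Let
$\Rs_\zeta=\bigvee_W\Rs_\zeta(W)$, and let $E_\zeta$ be the projection
onto the translation invariant vectors in $\Hs_\zeta$. The direct
integral of a field of algebras consists, by definition, of the
decomposable operators whose components lie in the given algebras
almost everywhere. We use the basic fact that the decomposable
operators are exactly those commuting with the diagonal ones
\cite[II.2.5]{Dix}.

\begin{theorem}\label{main}
Under the standing assumptions, there is a decomposition
$\Hs=\dint\Hs_\zeta\,d\nu$ over a standard probability
space\footnote{As usual in reduction theory, $S$ is the spectrum of a
separable weakly dense subalgebra of $\Zs$. To work on the Gelfand
spectrum of $\Zs$ itself, pull back all fields along the restriction of
characters to $\Zf$. This map carries the measure defined by $\Omega$
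to $\nu$ and identifies the two $L^\infty$-spaces.} with diagonal
algebra $\Zs$. There are measurable fields of von Neumann algebras
$\Rs_\zeta(W)$ and of strongly continuous (anti)unitary representations
$U_\zeta$ of $\Ps_+$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\zeta$, the net $W\mapsto\Rs_\zeta(W)$ is
isotonous, and for all $\lambda\in\Ps_+$ and $W\in\Ws$,
$$U_\zeta(\lambda)\Rs_\zeta(W)U_\zeta(\lambda)^{-1}
=\Rs_\zeta(\lambda W).$$
\item[(ii)] For almost all $\zeta$, $\Rs_\zeta=\Bs(\Hs_\zeta)$ and
$E_\zeta\Hs_\zeta=\CC\Omega_\zeta$ is one-dimensional.
\item[(iii)] For all $\lambda\in\Ps_+$ and $W\in\Ws$,
\begin{align*}
\Rs(W)&=\dint\Rs_\zeta(W)\,d\nu, & \Rs&=\dint\Rs_\zeta\,d\nu,\\
U(\lambda)&=\dint U_\zeta(\lambda)\,d\nu, & E_0&=\dint E_\zeta\,d\nu .
\end{align*}
\end{enumerate}
The decomposition is unique up to null sets, isomorphism of the measure
space and unitary equivalence of the fields.
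\end{theorem}

\begin{proof}
Part (i) was observed after (\ref{sector}).

For (ii), let $\zeta\in S_0$. A translation invariant vector orthogonal
to $\Omega_\zeta$ is orthogonal to the dense space $[\Lf_3]_\zeta$.
Hence $E_\zeta\Hs_\zeta=\CC\Omega_\zeta$. By Proposition \ref{modular},
the proof of Lemma \ref{center} applies in the sector and shows that
$\Rs_\zeta'$ commutes with the translations. Thus
$\Rs_\zeta'\Omega_\zeta=\CC\Omega_\zeta$. Since $\Omega_\zeta$ is
separating for $\Rs_\zeta'$, we get $\Rs_\zeta'=\CC1$.

In (iii), the formula for $U$ is (\ref{ident}). The formula for $\Rs$
holds because $\Rs=\Zs'$ consists of all decomposable operators. That
for $E_0$ holds because $E_0A\Omega=\eps(A)\Omega$ has the components
$\omega_\zeta(A)\Omega_\zeta=E_\zeta[A]_\zeta$. Finally, by duality, an
operator $X=\dint X_\zeta\,d\nu$ in $\Rs$ belongs to $\Rs(W)$ if and
only if it commutes with a norm dense sequence in $\Af(W')$. This is
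the case if and only if, almost everywhere,
$X_\zeta\in\Rs_\zeta(W')'=\Rs_\zeta(W)$.

For uniqueness we use, as does \cite{BS}, von Neumann's theorem
\cite[II.6.3]{Dix}: two decompositions of $\Hs$ over standard measure
spaces with the same diagonal algebra are related, outside null sets,
by a Borel isomorphism preserving the measure class and a measurable
field of unitaries. Almost everywhere, these unitaries intertwine the
components of $U(\lambda)$ for $\lambda$ in a countable dense set. They
also intertwine the components of $\Rs(W_0)$, since a measurable field
of algebras is determined almost everywhere by its integral
\cite[II.3.2]{Dix}. By continuity and covariance they then intertwine
the whole representations and nets.
\end{proof}

\section{The modular structure of the sectors}

The modular conjugations of the sectors have already been found, and it
remains to decompose the modular operators and the natural cones. The
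natural cone $\Ps_W^\natural$ of $(\Rs(W),\Omega)$ is the closure of
$\{AJ_WAJ_W\Omega\mid A\in\Rs(W)\}$. It is self-dual and pointwise
fixed by $J_W$ \cite[Sect.\ 2.5.4]{BrRo}. Put
$\Ps_0=\bigcap_W\Ps_W^\natural$. For $\zeta\in S_0$, let $J_{W,\zeta}$,
$\Delta_{W,\zeta}$, $\Ps_{W,\zeta}^\natural$ and $\Ps_{0,\zeta}$ be the
corresponding objects of the sector. The direct integral of a field of
cones is the set of vectors whose components lie in these cones almost
everywhere. The following result is \cite[Thm.\ 4.4]{BS}.

\begin{theorem}\label{second}
Under the standing assumptions, conditions (a)--(c) hold in almost all
sectors, and $\Ps_{0,\zeta}=[0,\infty)\,\Omega_\zeta$ almost
everywhere. For all $W\in\Ws$ and $t\in\RR$, the following fields are
measurable and have the stated integrals:
\begin{align*}
J_W&=\dint J_{W,\zeta}\,d\nu, &
\Delta_W^{it}&=\dint\Delta_{W,\zeta}^{it}\,d\nu,\\
\Ps_W^\natural&=\dint\Ps_{W,\zeta}^\natural\,d\nu, &
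\Ps_0&=\dint\Ps_{0,\zeta}\,d\nu .
\end{align*}
\end{theorem}

\begin{proof}
Isotony, (b), (c) and the formula for $J_W$ are contained in
Proposition \ref{modular} and Theorem \ref{main}. By Proposition
\ref{injective} in the Appendix, the injectivity in (a) can fail on
$S_0$ only where $\dim\Hs_\zeta=1$. The set of such $\zeta$ is
measurable, and over it $\Rs$ is abelian. By nondegeneracy it is a null
set.

Let $D=(1+\Delta_W^{1/2})^{-1}$ and
$D_\zeta=(1+\Delta_{W,\zeta}^{1/2})^{-1}$. For $A\in\Af(W)$,
$$D\,(A+J_WA^*J_W)\Omega=A\Omega,\qquad
D_\zeta\,[A+J_WA^*J_W]_\zeta=[A]_\zeta .$$
The vectors on which these contractions act here are dense in $\Hs$ and
in $\Hs_\zeta$, respectively. Hence $D_\zeta$ is measurable and
$D=\dint D_\zeta\,d\nu$. This equality extends to polynomials in $D$
and, by bounded pointwise limits, to bounded Borel functions of $D$.
One such function is $\Delta_W^{it}$.

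By Kaplansky's density theorem, the vectors $AJ_WAJ_W\Omega$ with
$A\in\Af(W)$ are dense in $\Ps_W^\natural$, and their components are
dense in $\Ps_{W,\zeta}^\natural$. So this field of cones is
measurable, and its integral $C$, being closed, contains
$\Ps_W^\natural$. Any two vectors in $C$ have a nonnegative inner
product, so the self-duality of $\Ps_W^\natural$ gives
$C=\Ps_W^\natural$.

A vector in $\Ps_{0,\zeta}$ is fixed by all $J_{W,\zeta}$, hence by the
translations, and so is a multiple of $\Omega_\zeta$. As $\Omega_\zeta$
lies in each natural cone, exactly the nonnegative multiples occur. In
the same way, any $\Phi\in\Ps_0$ lies in $E_0\Hs$ and so has components
$c(\zeta)\Omega_\zeta$, where $c\ge0$ almost everywhere because
$\Phi\in\Ps_{W_0}^\natural$. Conversely, every vector of this form lies
in all $\Ps_W^\natural$, by the preceding paragraph.
\end{proof}

\section{Concluding comments}

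The construction gives a little more than was stated in \cite{BS}. The
sectors are defined, and are covariant, at every point of the compact
space $S$, and their vacuum states vary continuously on $\Af$.
Moreover, the functions $d_A$ in Lemma \ref{dense} are upper
semicontinuous, so $S_0$ can be taken to be a $G_\delta$ set. It is
dense, because $\Omega$ is separating for $\Zf$ and $\nu$ therefore has
full support. The irreducible sectors with a unique vacuum are thus
generic in the sense of category as well as of measure.

Apart from the existence of $U$, local generation entered twice: in the
averaging argument of Proposition \ref{vacuum} and in the smoothing
argument of Lemma \ref{algebra}. We have not revisited the further
consequences which \cite{BS} draws from the additional hypothesis of
modular stability.

\appendix
\section{Degenerate sectors}

The following argument is a variant of the one in the appendix of
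\cite{BS}. It is shortened by the uniqueness of the vacuum in the
sector.

\begin{prop}\label{injective}
If $\zeta\in S_0$ and $\Rs_\zeta(W_1)=\Rs_\zeta(W_2)$ for two distinct
wedges, then $\Hs_\zeta=\CC\Omega_\zeta$.
\end{prop}

\begin{proof}
If $W_2=W_1'$, then $\Rs_\zeta(W_1)$ is maximal abelian by duality, and
so are all wedge algebras by covariance. By isotony we may then replace
$W_2$ by a wedge properly contained in $W_1$. So we can assume that the
two wedges have different edges. Their modular conjugations agree,
whence the kernel of $U_\zeta$ contains
$\lambda_{W_1}\lambda_{W_2}\ne1$.

This element is a translation or has a nontrivial commutator with some
translation. In either case the kernel contains a translation $y\ne0$.
The translations in the kernel form a closed, Lorentz invariant
subgroup of $\RR^4$. Its identity component is an invariant linear
subspace containing $\Lambda y-y$ for all proper orthochronous Lorentz
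transformations $\Lambda$, and so it is all of $\RR^4$. Therefore
$\Hs_\zeta=E_\zeta\Hs_\zeta=\CC\Omega_\zeta$.
\end{proof}

\end{document}
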